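\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\LL{\mathbb{L}}
\def\1{\mathbf{1}}
\def\lG{\lambda^{\mathbb G}}
\DeclareMathOperator{\sgn}{sgn}

\title{Utility maximization with random horizon:\\
a short proof of well-posedness for the BSDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Jeanblanc, Mastrolia, Possama\"i and R\'eveillac reduced exponential
utility maximization up to a default time to a quadratic BSDE with one jump, and
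solved it through a Brownian BSDE with possibly singular coefficients. We give a
short proof of their existence and uniqueness theorem which stays in the enlarged
filtration. There, an exponential change of variable removes the default intensity
from the driver, and existence follows from the Lipschitz theory and one energy
estimate. The proof needs neither their integrability conditions on the intensity
nor any regularity of the liability paid at default.
\end{abstract}

\noindent\textbf{Key words:} quadratic BSDEs, random horizon, progressive
enlargement, default intensity.

\medskip
\noindent\textbf{AMS 2020 subject classification:} Primary: 60H10; Secondary:
91G40, 93E20.

\section{Introduction}

A death or a default may end an investment before its planned maturity $T$. If this
happens at a random time $\tau$, an investor with risk aversion $\alpha>0$, wealth
$X^\pi$ and bounded liability $\xi$ faces the problem
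\[
\sup_{\pi}\ \E\big[-\exp\big(-\alpha(X^\pi_{T\wedge\tau}-\xi)\big)\big].
\]
Extending the method of \cite{HIM}, Jeanblanc, Mastrolia, Possama\"i and
R\'eveillac \cite{JMPR} expressed the value and an optimal strategy in terms of the
backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi-\int_{t\wedge\tau}^{T\wedge\tau}f(s,Y_s,Z_s,U_s)\,ds
-\int_{t\wedge\tau}^{T\wedge\tau}Z_s\cdot dW_s
-\int_{t\wedge\tau}^{T\wedge\tau}U_s\,dH_s,\quad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion, $H_t:=\1_{\tau\le t}$ and
\begin{equation}\label{driver}
f(t,y,z,u):=g(t,y,z)+\lambda_t\,\frac{1-e^{\alpha u}}{\alpha}.
\end{equation}
Here $g$ grows quadratically in $z$ and $\lambda$ is the intensity of $\tau$. Their
main result, \cite[Theorem 4.17]{JMPR},\footnote{Statements of \cite{JMPR} are
numbered as in the arXiv version.} is that \eqref{bsde} has a unique bounded
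solution with BMO martingale part. It includes the case where $\tau\le T$ almost
surely, in which $\lambda$ is not integrable on $[0,T]$.

\medskip\noindent
Their proof goes through the Brownian filtration, as was done for bounded $\lambda$
in \cite{ABE,KLN}. If $\xi$ equals $\xi^b$ when $\tau>T$ and $\xi^a_\tau$
otherwise, this leads to the equation
\begin{equation}\label{brownian}
y_t=\xi^b-\int_t^T f(s,y_s,z_s,\xi^a_s-y_s)\,ds-\int_t^T z_s\cdot dW_s,
\quad t\in[0,T],
\end{equation}
whose driver may be singular. One then replaces $\lambda$ by $\lambda\wedge n$,
applies Kobylanski's existence theorem \cite{Kob}, and lets $n\to\infty$ using
reverse H\"older inequalities and a theorem of Barlow and Protter \cite{BP}. The
integrable and the singular cases need separate arguments. The singular one also
requires $\xi^a$ to be an It\^o process obeying a sign condition, and a further
estimate, based on \cite{JR}, for the BMO property of the jump part.

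\medskip\noindent
Our goal is to prove the theorem without passing through \eqref{brownian}. We rely
on two observations.
\begin{itemize}
\item Equation \eqref{bsde} involves $\lambda$ only before $\tau$, and
$\E[\int_0^{T\wedge\tau}\lambda_s\,ds]=\P[\tau\le T]\le1$, also conditionally. So
there is no singularity in the enlarged filtration, and every bounded jump
integrand gives a BMO martingale.
\item The last term of \eqref{driver} is exactly what compensates the jump of
$e^{\alpha Y}$. So $e^{\alpha Y}$ solves a BSDE whose driver contains neither
$\lambda$ nor the jump integrand.
\end{itemize}
We solve this last equation by a single Lipschitz approximation, in which $\lambda$
is left untouched. No existence or stability theorem for quadratic BSDEs is invoked
and no cases are distinguished. The only results quoted, apart from standard
stochastic calculus, are the well-posedness of Lipschitz BSDEs and the uniform
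integrability of exponentials of BMO martingales.

\medskip\noindent
The individual tools are known. Exponential transforms are standard for quadratic
BSDEs, see \cite{Kob} and, with jumps, \cite{Bec,Mor,EMN}. The It\^o computation
behind the second observation also underlies the verification result
\cite[Theorem 3.4]{JMPR}. The closest works set in the enlarged filtration are those
of Lim and Quenez \cite{LQ}, who approximate an exponential value function by
Lipschitz BSDEs, and of Di Tella \cite{DT}, who treats a utility problem with random
horizon by means of \cite{Bec}. Our strong convergence step is Kobylanski's argument
\cite{Kob}, which goes back to \cite{BMP}, and we write it out in full. Monotone
approximations with two indices appear in \cite{BH}. For uniqueness we repeat the
change of measure of \cite[Lemma 4.9]{JMPR}. What we add is that, combined in the
enlarged filtration, these tools make the analysis of the singularity unnecessary.

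\medskip\noindent
Section \ref{sec:prel} describes the setting and the classical results we need.
Section \ref{sec:exp} contains the change of variable, and Section
\ref{sec:analysis} the proof of the main result, Theorem \ref{th:main}. Section
\ref{sec:brownian}, which is not needed for that proof, deduces the results of
\cite{JMPR} on \eqref{brownian}.

\medskip\noindent
\textbf{Notations:} We write $|\cdot|$ for the Euclidean norm and $x^\pm$ for the
positive and negative parts of $x$. Integrals $\int_s^t$ are taken over $(s,t]$, and
$\mathcal E(N)$ is the stochastic exponential of $N$. Unless another measure is
named, ``a.e.'' and $L^1$ refer to $dt\otimes d\P$.

\section{Preliminaries}\label{sec:prel}

\subsection{Enlargement of filtration}

Let $\F=(\mathcal F_t)_{t\in[0,T]}$ be the completed filtration of a
$d$-dimensional Brownian motion $W$, and let $\tau>0$ be a random time. Let
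$\G=(\mathcal G_t)_{t\in[0,T]}$ be the smallest right-continuous filtration which
contains $\F$ and to which $H$ is adapted, so that
$\mathcal G_T=\mathcal F_T\vee\sigma(H_s,\,s\le T)$. Measurability and martingale
properties refer to $\G$ by default. The letter $\rho$ denotes a $\G$-stopping time
with values in $[0,T]$, and $\E_\rho:=\E[\,\cdot\,|\mathcal G_\rho]$. We assume
throughout:
\begin{itemize}
\item[\textbf{(H)}] $W$ is a $\G$-Brownian motion, and there is an
$\F$-predictable process $\lambda\ge0$ such that
\[
M:=H-\int_0^\cdot\lG_s\,ds,\quad\text{where }\lG_t:=\lambda_t\1_{t\le\tau},
\]
is a $\G$-martingale.
\end{itemize}
This is a standard consequence of the density hypothesis (H1) of \cite{JMPR}; see
\cite{EJJ} and \cite[Section 2.2]{JMPR}. Set $\Lambda_t:=\int_0^t\lambda_s\,ds$. In
\cite{JMPR} one of the following is assumed in addition. We use them only in Section
\ref{sec:brownian}.
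\begin{itemize}
\item[\textbf{(H2)}] $\E_\rho[\int_\rho^T\lambda_s\,ds]$ is bounded uniformly in
$\rho$.
\item[\textbf{(H2')}] For each $t<T$, $\E_\rho[\int_{\rho\wedge t}^t\lambda_s\,ds]$
is bounded uniformly in $\rho$, and $\E[\Lambda_T]=+\infty$.
\end{itemize}
Since $M$ is a martingale, every predictable $v\ge0$ satisfies
\begin{equation}\label{comp}
\E_\rho\Big[\int_\rho^Tv_s\lG_s\,ds\Big]=\E_\rho\big[v_\tau\1_{\rho<\tau\le T}\big].
\qquad\text{In particular,}\quad
\E_\rho\Big[\int_\rho^T\lG_s\,ds\Big]\le1 .
\end{equation}
Applied to indicators, \eqref{comp} shows that a predictable property holds
$\lG_t dt\otimes d\P$-a.e.\ if and only if it holds at time $\tau$, almost surely on
$\{\tau\le T\}$.

\medskip\noindent
We use the following spaces.
\begin{itemize}
\item $\SS^2$ (resp.\ $\SS^\infty$): c\`adl\`ag adapted $Y$ with $\sup_t|Y_t|$
square integrable (resp.\ bounded).
\item $\HH^2$: predictable $\R^d$-valued $Z$ with
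$\|Z\|_{\HH^2}^2:=\E\int_0^T|Z_s|^2ds<+\infty$.
\item $\LL^2$: predictable real $U$ with
$\|U\|_{\LL^2}^2:=\E\int_0^T|U_s|^2\lG_sds<+\infty$.
\end{itemize}
Elements of $\HH^2$ or $\LL^2$ at distance zero are identified. A square integrable
martingale $N$ is BMO if its jumps are bounded and
$\E_\rho[\langle N\rangle_T-\langle N\rangle_\rho]$ is bounded uniformly in $\rho$.
By \eqref{comp}, $\int_0^\cdot v_s\,dM_s$ is BMO for every bounded predictable $v$.

\subsection{Three classical results}

The first is Kusuoka's representation theorem \cite{Kus}; see also \cite{DT}. We
recall a proof, to make clear that $\Lambda$ may take the value $+\infty$.

\begin{lemma}\label{lem:rep}
Every square integrable $\mathcal G_T$-measurable random variable is of the form
$x+\int_0^TZ_s\cdot dW_s+\int_0^TV_s\,dM_s$ with
$(x,Z,V)\in\R\times\HH^2\times\LL^2$. Moreover,
$\P[\tau>t\,|\mathcal F_T]=e^{-\Lambda_t}$ for $t\le T$.
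\end{lemma}

\begin{proof}
Fix $t\le T$ and a bounded $\mathcal F_T$-measurable $F$, and set
\[
m_s:=\E[Fe^{-\Lambda_t}|\mathcal F_s],\qquad
\ell_s:=\mathcal E(-M)_{s\wedge t}=\1_{\tau>s\wedge t}\,e^{\Lambda_{s\wedge t}}.
\]
By Brownian martingale representation and the product rule, $m\ell$ is a constant
plus integrals with respect to $W$ and $M$. It is bounded, because
$|m_s|\le\|F\|_\infty e^{-\Lambda_{s\wedge t}}$. It starts at
$\E[Fe^{-\Lambda_t}]$ and ends at $F\1_{\tau>t}$. This proves the second claim, and
the first one for the variables $F\1_{\tau>t}$. These span a dense subspace of
$L^2(\mathcal G_T)$, and the representable variables form a closed subspace by
It\^o's isometry.
\end{proof}

\begin{prop}\label{prop:lip}
Let $A$ be bounded and $\mathcal G_T$-measurable. Let $h(t,p,q)$ be progressively
measurable, bounded, and Lipschitz in $(p,q)\in\R\times\R^d$ uniformly in
$(t,\omega)$. There is a unique $(P,Q,V)\in\SS^2\times\HH^2\times\LL^2$ with
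\[
dP_t=h(t,P_t,Q_t)\,dt+Q_t\cdot dW_t+V_t\,dM_t,\qquad P_T=A.
\]
Let $(P',Q',V')$ in the same space satisfy
$dP'_t=a_t\,dt+Q'_t\cdot dW_t+V'_t\,dM_t$ with $a$ bounded. If $P'_T\ge A$ and
$a\le h(\cdot,P',Q')$, then $P'\ge P$. The same holds with all three inequalities
reversed.
\end{prop}

\noindent
Existence and uniqueness are \cite[Theorem 5.1]{EPQ}, which is the usual Picard
iteration in a general filtration; Lemma \ref{lem:rep} identifies the martingale
orthogonal to $W$. For the comparison, write
$h(\cdot,P',Q')-h(\cdot,P,Q)=b\,(P'-P)+\eta\cdot(Q'-Q)$ with $b$ and $\eta$ bounded.
Then $(P'-P)\,\mathcal E(-\int b\,ds-\int\eta\cdot dW)$ is a supermartingale with
non-negative terminal value. The reversed case is symmetric.

\begin{prop}[\cite{Kaz,ISS}]\label{prop:bmo}
If $N$ is a {\rm BMO} martingale and $\Delta N\ge-1+\delta$ for some $\delta>0$,
then $\mathcal E(N)$ is a strictly positive uniformly integrable martingale on
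$[0,T]$.
\end{prop}

\section{The exponential change of variable}\label{sec:exp}

The conditions on the data and the notion of solution are those of
\cite[Assumption 4.8 and Definition 4.1]{JMPR}.

\begin{assumption}\label{ass}
The variable $\xi$ is bounded and $\mathcal G_{T\wedge\tau}$-measurable. The map $g$
is progressively measurable and, for some $L>0$ and all values of the arguments,
\begin{gather*}
|g(t,0,0)|\le L,\\
|g(t,y,z)-g(t,y',z')|\le L|y-y'|+L(1+|z|+|z'|)\,|z-z'|.
\end{gather*}
\end{assumption}

\begin{definition}
A solution of \eqref{bsde} is a triple $(Y,Z,U)\in\SS^2\times\HH^2\times\LL^2$ which
satisfies \eqref{bsde}, with $Z=0$ and $U=0$ after $\tau$ and
$\E\int_0^{T\wedge\tau}|f(s,Y_s,Z_s,U_s)|\,ds<+\infty$.
\end{definition}

\noindent
The triple $(\alpha Y,\alpha Z,\alpha U)$ solves an equation of the same type with
data $\alpha\xi$ and $\alpha g(t,y/\alpha,z/\alpha)$, and with $\alpha$ replaced by
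$1$. \emph{In all proofs we therefore take $\alpha=1$.} For $p>0$ and $q\in\R^d$, set
\[
h(t,p,q):=\1_{t\le\tau}\Big(p\,g\Big(t,\ln p,\frac qp\Big)+\frac{|q|^2}{2p}\Big),
\]
and consider the BSDE
\begin{equation}\label{expbsde}
dP_t=h(t,P_t,Q_t)\,dt+Q_t\cdot dW_t+V_t\,dM_t,\qquad P_T=e^\xi .
\end{equation}
Its driver involves neither $\lambda$ nor $V$.

\begin{lemma}\label{lem:log}
Suppose that $(P,Q,V)\in\SS^\infty\times\HH^2\times\LL^2$ solves \eqref{expbsde} and
that $e^{-K}\le P\le e^K$ for a constant $K$. Then
\[
Y:=\ln P,\qquad Z:=Q/P_-,\qquad U:=\ln(1+V/P_-)
\]
define a solution of \eqref{bsde} with $|Y|\le K$ and $|U|\le2K$.
\end{lemma}

\begin{proof}
The martingale part of $P$ has terminal value
$e^\xi-P_0-\int_0^{T\wedge\tau}h(s,P_s,Q_s)\,ds$, which is
$\mathcal G_{T\wedge\tau}$-measurable. So after $\tau$ the process $P$ is constant,
and we may take $Q=0$ and $V=0$ there. On $\{\tau\le T\}$ we have
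$P_{\tau-}+V_\tau=P_\tau$. By \eqref{comp}, the set where
$P_-+V\notin[e^{-K},e^K]$ is thus $\lG_tdt\otimes d\P$-null, and we take $V=0$ on it.
Now $U$ is well defined and $|U|\le2K$. On $[0,T\wedge\tau]$, It\^o's formula gives
\begin{align*}
dY_t&=\Big(\frac{h(t,P_t,Q_t)}{P_t}-\frac{|Q_t|^2}{2P_t^2}
-\lambda_t\frac{V_t}{P_t}\Big)dt+Z_t\cdot dW_t+U_t\,dH_t\\
&=\big(g(t,Y_t,Z_t)+\lambda_t(1-e^{U_t})\big)\,dt+Z_t\cdot dW_t+U_t\,dH_t .
\end{align*}
The drift is bounded by a multiple of $1+|Z|^2+\lG$, which is in $L^1$ by
\eqref{comp}.
\end{proof}

\section{Analysis of the BSDE \eqref{bsde}}\label{sec:analysis}

Assumption \ref{ass} is in force in this section.

\subsection{An energy estimate}

For $\beta>0$, let $\psi(x):=(e^{2\beta|x|}-1-2\beta|x|)/(2\beta^2)$. This function
is even, non-negative and $C^2$, and it satisfies
\[
\psi(0)=\psi'(0)=0,\qquad \tfrac12\psi''=1+\beta|\psi'|.
\]

\begin{lemma}\label{lem:energy}
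Let $X\in\SS^\infty$ satisfy $dX_t=a_t\,dt+\sigma_t\cdot dW_t+v_t\,dM_t$ with
$(a,\sigma,v)\in L^1\times\HH^2\times\LL^2$. Then, for every $\rho$,
\begin{equation}\label{energy}
\E_\rho\Big[\int_\rho^T\!\Big(\big(1+\beta|\psi'(X_s)|\big)|\sigma_s|^2
+v_s^2\lG_s\Big)ds\Big]
\le\E_\rho\Big[\psi(X_T)-\int_\rho^T\!\psi'(X_s)\,a_s\,ds\Big].
\end{equation}
In particular, if $-\sgn(X)\,a\le\beta|\sigma|^2+b$, where $b\ge0$ and
$\E_\rho[\int_\rho^Tb_s\,ds]\le C$, then
\begin{equation}\label{energy2}
\E_\rho\Big[\int_\rho^T\big(|\sigma_s|^2+v_s^2\lG_s\big)ds\Big]
\le\psi(\|X\|_\infty)+C\,\psi'(\|X\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
Since $\psi''\ge2$, we have $\psi(x+v)-\psi(x)-\psi'(x)v\ge v^2$. It\^o's formula
therefore gives
\[
\psi(X_T)\ge\psi(X_\rho)+\int_\rho^T\psi'(X_{s-})\,dX_s
+\frac12\int_\rho^T\psi''(X_s)|\sigma_s|^2ds+\int_\rho^Tv_s^2\,dH_s .
\]
Drop $\psi(X_\rho)\ge0$, apply $\E_\rho$ and use \eqref{comp} to get \eqref{energy}.
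For \eqref{energy2}, insert $-\psi'(X)a\le|\psi'(X)|(\beta|\sigma|^2+b)$ and cancel
the terms in $\beta$.
\end{proof}

\subsection{A uniqueness result}

\begin{lemma}\label{lem:unique}
The BSDE \eqref{bsde} has at most one solution with $Y$ bounded. For such a solution
$U$ has a bounded version, and $\int_0^\cdot Z_s\cdot dW_s$ and
$\int_0^\cdot(e^{U_s}-1)\,dM_s$ are {\rm BMO} martingales.
\end{lemma}

\begin{proof}
As $U_\tau=\Delta Y_\tau$ on $\{\tau\le T\}$, by \eqref{comp} we may take
$|U|\le2\|Y\|_\infty$. Hence $\int(e^U-1)\,dM$ is BMO. Moreover
$dY=a\,dt+Z\cdot dW+U\,dM$ with $|a|\le c(1+|Z|^2+\lG)$ for some constant $c$. By
\eqref{comp} and \eqref{energy2}, $\int Z\cdot dW$ is BMO.

Let $(Y',Z',U')$ be another such solution, and denote differences by $\delta Y$,
$\delta Z$, $\delta U$. We can write
\[
\1_{[0,\tau]}\big(g(\cdot,Y,Z)-g(\cdot,Y',Z')\big)=b\,\delta Y+\eta\cdot\delta Z,
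\qquad e^U-e^{U'}=\kappa\,\delta U,
\]
where $|b|\le L$, $|\eta|\le L(1+|Z|+|Z'|)$, and
$\kappa:=\int_0^1e^{U'+\theta\delta U}d\theta$ lies between two positive constants.
Then
\[
d\,\delta Y_t=b_t\,\delta Y_t\,dt+\delta Z_t\cdot(dW_t+\eta_t\,dt)
+\delta U_t\,(dH_t-\kappa_t\lG_t\,dt).
\]
Proposition \ref{prop:bmo} applies to $N:=-\int\eta\cdot dW+\int(\kappa-1)\,dM$.
Under the equivalent probability $\mathcal E(N)_T\cdot\P$, Girsanov's theorem makes
$e^{-\int_0^\cdot b_sds}\,\delta Y$ a local martingale. It is bounded and vanishes at
$T$, so $\delta Y=0$. Its continuous martingale part and its jump then vanish, which
gives $\delta Z=0$ and $\delta U=0$.
\end{proof}

\subsection{An existence result}

Set $k(t):=(1+\|\xi\|_\infty)e^{L(T-t)}-1$ and $K:=k(0)$. Thus $k'=-L(1+k)$ and
$k(T)=\|\xi\|_\infty$.

\begin{prop}\label{prop:exist}
The BSDE \eqref{expbsde} has a solution in $\SS^\infty\times\HH^2\times\LL^2$ with
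$e^{-K}\le P\le e^K$.
\end{prop}

\begin{proof}
\textbf{Step 1: Lipschitz approximation.}
Let $\bar h(t,p,q):=h(t,(p\vee e^{-K})\wedge e^K,q)$. By Assumption \ref{ass}, we
have $|\bar h|\le c(1+|q|^2)$ for some constant $c>0$, and $\bar h$ is Lipschitz in
$(p,q)$ on each set $\R\times\{|q|\le R\}$, uniformly in $(t,\omega)$. For
$m,n\ge1$, put
\[
h^{m,n}:=\chi_m(q)\,\bar h^+-\chi_n(q)\,\bar h^-,\qquad
\chi_n(q):=1\wedge(n+1-|q|)^+ .
\]
These drivers are bounded and Lipschitz. They increase with $m$, decrease with $n$,
satisfy $|h^{m,n}|\le|\bar h|$, and equal $\bar h$ when $|q|\le m\wedge n$. Let
$(P^{m,n},Q^{m,n},V^{m,n})$ be given by Proposition \ref{prop:lip} with terminal
value $e^\xi$. Since
\[
|h^{m,n}(t,e^{\pm k(t)},0)|\le L(1+k(t))\,e^{\pm k(t)}=-k'(t)\,e^{\pm k(t)},
\]
comparison with $(e^{\pm k},0,0)$ gives $e^{-k}\le P^{m,n}\le e^{k}$. Comparison also
shows that $P^{m,n}$ decreases with $m$ and increases with $n$, so
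$P:=\lim_n\lim_mP^{m,n}$ exists.

Choose $m_j\ge j$ with $\|P^{m_j,j}-\lim_mP^{m,j}\|_{L^1}\le2^{-j}$. Write
$(P^j,Q^j,V^j)$ for the solution of index $(m_j,j)$ and
$a^j:=h^{m_j,j}(\cdot,P^j,Q^j)$ for its drift. Then
\[
P^j\longrightarrow P\ \text{ a.e.},\qquad e^{-K}\le P^j\le e^K,\qquad
|a^j|\le c(1+|Q^j|^2).
\]
By \eqref{energy2}, $(Q^j,V^j)$ is bounded in the Hilbert space $\HH^2\times\LL^2$.
After extraction, it converges weakly to some $(Q,V)$.

\medskip\noindent
\textbf{Step 2: Strong convergence.}
Writing $Q^i=(Q^i-Q^j)+(Q^j-Q)+Q$ and $Q^j=(Q^j-Q)+Q$, we get
\[
|a^i-a^j|\le5c\,\big(|Q^i-Q^j|^2+|Q^j-Q|^2+1+|Q|^2\big).
\]
Apply \eqref{energy} to $X:=P^i-P^j$, which vanishes at $T$, with $\rho=0$ and
$\beta:=10c$. With $w^{ij}:=5c\,|\psi'(P^i-P^j)|$, and after subtracting
$\E\int_0^Tw^{ij}|Q^i-Q^j|^2ds$ from both sides, this yields
\[
\E\int_0^T(1+w^{ij})\,|Q^i-Q^j|^2ds+\|V^i-V^j\|^2_{\LL^2}
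\le\E\int_0^Tw^{ij}\big(|Q^j-Q|^2+1+|Q|^2\big)ds .
\]
Let $i\to\infty$. The weights $w^{ij}$ are uniformly bounded and converge a.e.\ to
$w^j:=5c\,|\psi'(P-P^j)|$. Hence $\sqrt{1+w^{ij}}\,(Q^i-Q^j)$ converges weakly in
$L^2(dt\otimes d\P)$ to $\sqrt{1+w^j}\,(Q-Q^j)$. By weak lower semicontinuity on the
left and dominated convergence on the right, the inequality holds with
$(Q^i,V^i,w^{ij})$ replaced by $(Q,V,w^j)$. The term $\E\int_0^Tw^j|Q-Q^j|^2ds$ now
appears on both sides, and cancelling it leaves
\[
\|Q-Q^j\|^2_{\HH^2}+\|V-V^j\|^2_{\LL^2}\le\E\int_0^Tw^j\,(1+|Q|^2)\,ds .
\]
The right-hand side tends to $0$ by dominated convergence, since $\psi'(0)=0$.

\medskip\noindent
\textbf{Step 3: Passage to the limit.}
After a further extraction, $Q^j\to Q$ a.e. At almost every $(t,\omega)$ the
cut-offs are then eventually inactive, so $a^j\to h(\cdot,P,Q)$ a.e. This convergence
also holds in $L^1$, because the dominating sequence $c(1+|Q^j|^2)$ converges in
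$L^1$. By Doob's inequality, each term on the right of
\[
P^j_t=e^\xi-\int_t^Ta^j_s\,ds-\int_t^TQ^j_s\cdot dW_s-\int_t^TV^j_s\,dM_s
\]
therefore converges in probability, uniformly in $t$. So $P^j$ converges in the same
sense to a c\`adl\`ag adapted process with values in $[e^{-K},e^K]$. This process
equals $P$ a.e.\ and, together with $(Q,V)$, solves \eqref{expbsde}.
\end{proof}

\subsection{Existence and uniqueness theorem}

\begin{theorem}\label{th:main}
Let {\rm(H)} and Assumption \ref{ass} hold, and let $\alpha>0$. The BSDE
\eqref{bsde}--\eqref{driver} has a solution $(Y,Z,U)$ such that $Y$ and $U$ are
bounded and
\[
\int_0^\cdot Z_s\cdot dW_s+\int_0^\cdot(e^{\alpha U_s}-1)\,dM_s
\]
is a {\rm BMO} martingale in $\G$. It is the only solution for which $Y$ is bounded.
\end{theorem}

\begin{proof}
Proposition \ref{prop:exist} and Lemma \ref{lem:log} give a solution with $Y$ and
$U$ bounded. Lemma \ref{lem:unique} gives the BMO property and uniqueness.
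\end{proof}

\begin{remark}\label{rem:U}
Theorem \ref{th:main} contains \cite[Theorem 4.17]{JMPR}, which assumes in addition
either {\rm(H2)}, or {\rm(H2')} together with \cite[Assumption 4.13]{JMPR} on
$\xi^a$. If $\xi=\xi^b\1_{T<\tau}+\xi^a_\tau\1_{\tau\le T}$ with $\xi^a$ bounded and
predictable, then $U_\tau=\xi^a_\tau-Y_{\tau-}$ on $\{\tau\le T\}$. By \eqref{comp}
we may thus take $U=(\xi^a-Y_-)\1_{[0,\tau]}$, which is the form of $U$ found there.
\end{remark}

\section{Back to the Brownian BSDE \eqref{brownian}}\label{sec:brownian}

Theorems 4.12 and 4.15 of \cite{JMPR}, which are steps towards the main theorem
there, can now be deduced from it. Uniqueness is meant among bounded $y$, as in the
proofs of \cite{JMPR}, and no sign condition is needed.

\begin{prop}
Let $g$ be $\F$-progressively measurable and as in Assumption \ref{ass}. Let $\xi^a$
be bounded and $\F$-predictable, and $\xi^b$ bounded and $\mathcal F_T$-measurable.
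Assume either
\begin{itemize}
\item[$(a)$] {\rm(H2)}; or
\item[$(b)$] {\rm(H2')}, $\xi^b=\xi^a_T$, and $d\xi^a_t=D_t\,dt+\gamma_t\cdot dW_t$
with $D$ and $\gamma$ bounded.
\end{itemize}
Then \eqref{brownian} has a unique $\F$-adapted solution with $y$ bounded. Its driver
is in $L^1$, and $\int_0^\cdot z_s\cdot dW_s$ is a {\rm BMO} martingale in $\G$.
\end{prop}

\begin{proof}
In both cases $\Lambda_t<+\infty$ for $t<T$. Lemma \ref{lem:rep} has the following
consequence, for $t\le T$:
\begin{equation}\label{transfer}
\text{an event of $\mathcal F_T$ which holds a.s.\ on $\{\tau>t\}$ holds a.s.\ on
$\{\Lambda_t<+\infty\}$.}
\end{equation}

\noindent\textbf{Step 1: A solution on $[0,T)$.}
Let $(Y,Z,U)$ be given by Theorem \ref{th:main} for
$\xi:=\xi^b\1_{T<\tau}+\xi^a_\tau\1_{\tau\le T}$. Every $\G$-predictable process
agrees on $[0,\tau]$ with an $\F$-predictable one \cite[Lemma 4.4]{Jeu}. Let
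$\hat y$, taken bounded, and $z$ correspond in this way to $Y_-$ and $Z$. By
\eqref{transfer}, $\int_0^t|z_s|^2ds<+\infty$ for $t<T$, so we can define
\[
y_t:=Y_0+\int_0^tf(s,\hat y_s,z_s,\xi^a_s-\hat y_s)\,ds+\int_0^tz_s\cdot dW_s,
\quad t<T.
\]
By Remark \ref{rem:U}, $y=Y$ on $[0,T\wedge\tau)$. Hence $y_t=\hat y_t$ on
$\{\tau>t\}$, and so almost surely. Thus $y$ is bounded and $(y,z)$ has the dynamics
of \eqref{brownian} on $[0,T)$.

\medskip\noindent\textbf{Step 2: Integrability.}
Let $(y,z)$ be any pair with these two properties. Put $(x,\sigma):=(y,z)$ in case
$(a)$ and $(x,\sigma):=(y-\xi^a,z-\gamma)$ in case $(b)$. For some constant $c$, the
drift of $x$ multiplied by $-\sgn(x)$ is at most $c(1+|\sigma|^2+\lambda)$ in case
$(a)$. In case $(b)$ it is at most $c(1+|\sigma|^2)$, because $\lambda(1-e^{-x})$ has
the sign of $x$. Apply \eqref{energy2} to $x$ stopped at
$\inf\{t:\int_0^t|z_s|^2ds\ge n\}\wedge(T-1/n)$ and let $n\to\infty$. This shows that
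$\int z\cdot dW$ is BMO. The driver is then clearly in $L^1$ in case $(a)$. It is also
in $L^1$ in case $(b)$, where Tanaka's formula gives
\begin{equation}\label{tanaka}
\E\int_0^T\lambda_s|1-e^{-x_s}|\,ds
\le\|x\|_\infty+\E\int_0^T|g(s,y_s,z_s)-D_s|\,ds<+\infty .
\end{equation}
Therefore $y$ and its dynamics extend continuously to $[0,T]$.

\medskip\noindent\textbf{Step 3: Terminal value and uniqueness.}
The process of Step 1 satisfies $y_T=Y_T=\xi^b$ on $\{\tau>T\}$, hence on
$\{\Lambda_T<+\infty\}$. The event $\{\Lambda_T=+\infty\}$ is null in case $(a)$. In
case $(b)$, \eqref{tanaka} forces $x_T=0$ on it, that is $y_T=\xi^b$. So $(y,z)$
solves \eqref{brownian}. Conversely, by Step 2, any solution of \eqref{brownian} with
$y$ bounded yields the solution
\[
\big(y_t\1_{t<\tau}+\xi^a_\tau\1_{t\ge\tau},\ z_t\1_{t\le\tau},\
(\xi^a_t-y_t)\1_{t\le\tau}\big)
\]
of \eqref{bsde}. By Theorem \ref{th:main} and \eqref{transfer}, $y$ is unique, and
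hence so is $z$.
\end{proof}

\begin{remark}
Unlike \eqref{bsde}, Equation \eqref{brownian} does need more than continuity of
$\xi^a$. Take $T=\alpha=1$, $g=0$, and $\tau$ uniform on $[0,1]$ and independent of
$W$, so that $\lambda_t=1/(1-t)$. With $\phi(r):=4+\sin(r)/(1+r)$, set
\[
y_t:=\ln\phi(\Lambda_t),\qquad
\xi^a_t:=\ln\big(\phi(\Lambda_t)-\phi'(\Lambda_t)\big).
\]
Both functions extend continuously to $[0,1]$ with value $\ln4$ at $1$, and
$y'=\lambda(1-e^{\xi^a-y})$ on $[0,1)$. By the uniqueness argument of Step 3, any
solution of \eqref{brownian} in $\SS^\infty\times\HH^2$ equals $(y,0)$. But $y$ has
infinite variation, so the driver is not integrable. Hence the conjecture stated
after \cite[Remark 4.16]{JMPR} fails for the notion of solution used there, which
requires an integrable driver.
\end{remark}

\end{document}
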